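\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vp}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Exponential equidistribution of all preimage sets near hyperbolic repellors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda$ be a hyperbolic repellor of degree $d\ge2$, with both stable and unstable directions, for a $\mathcal C^{1+\alpha}$ map on a manifold of arbitrary dimension. Mihailescu showed that time averages over the preimage sets of a point $z$ converge to the inverse SRB measure $\mu^-$, in the mean with respect to $z$. We prove that for an open and dense set of maps the $d^n$ preimages of \emph{every} point near $\Lambda$ equidistribute towards $\mu^-$, uniformly, exponentially fast, and without time averaging. The hypothesis is an explicit condition on the dependence of unstable spaces on prehistories. It is $\mathcal C^1$ open and $\mathcal C^\infty$ dense, and its failure has infinite codimension. No conformality, bunching, volume preservation or large degree is required. As applications, $\mu^-$ is exact and is the only invariant measure of maximal folding entropy.
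\end{abstract}

\section{Introduction}\label{sec1}

For a mixing expanding map, the preimages of any point become equidistributed at an exponential rate (\cite{Ru}). The reason is that inverse branches contract, so that averaging over them makes functions more regular. On a \textbf{non-expanding repellor} this mechanism is lost, because every inverse branch stretches the stable manifolds. The question is then what happens to the measures
$$
\nu_n^z:=\frac1{d^n}\sum_{y\in f^{-n}z}\delta_y ,
$$
where $z$ is close to the repellor $\Lambda$ and $d$ is the degree of $f$ on $\Lambda$.

The main theorem of Mihailescu \cite[Theorem 2]{M1} concerns the averages $\mu_n^z=\frac1n\sum_{k<n}\nu_k^z$. For a connected hyperbolic repellor of a $\mathcal C^2$ map, it gives a neighbourhood $V$ of $\Lambda$ such that $\int_V|\mu_n^z(g)-\mu^-(g)|\,dz\to0$ for all continuous $g$. Here $\mu^-$ is the \textbf{inverse SRB measure}, the equilibrium measure of $\Phi^s=\log|\det Df|_{E^s}|$. Convergence for almost every $z$ follows along a subsequence. An analogue for other equilibrium measures, again averaged in time and in $z$, is in \cite{M2}. Janeiro and Saghin \cite{JS} proved convergence of time averages along almost every backward orbit of almost every point, for an open class of non-uniformly hyperbolic maps of $\mathbb T^2$. As for statements about every point, An, Gan, Gu and Shi \cite{AGGS} showed that the preimage sets of irreducible \emph{linear} toral endomorphisms are exponentially dense. The closest nonlinear analogue that we know is the work of B\'enard and Zhang \cite{BZ} on random walks by diffeomorphisms near the conservative regime.

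Convergence for every $z$ can fail, and without time averaging there may be no good $z$ at all (Example 1). We show that such behaviour is exceptional. Our \textbf{main results} are as follows.

In Definition \ref{nd} we introduce a \textbf{non-degeneracy} condition. On a surface it just says that each point of $\Lambda$ has at least two unstable directions. The dependence of unstable spaces on prehistories was studied in \cite{Pr} and \cite{MT}, and our condition is a relative of Tsujii's transversality \cite{Ts}. Theorem \ref{generic} shows that it is $\mathcal C^1$ open and $\mathcal C^\infty$ dense, and that it can be achieved for all members of a finite-dimensional family at once. The principal result is Theorem \ref{main}: for non-degenerate $f$ and H\"older $g$,
$$
\sup_{z\in V}|\nu_n^z(g)-\mu^-(g)|\le C\theta^n\|g\|_{\mathcal C^a},\qquad \theta<1 .
$$
The stable and unstable dimensions are arbitrary. Section \ref{sec3} contains the ergodic consequences and examples. We do not compute $\theta$, nor do we decide which degenerate maps satisfy the same estimate.

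The proof combines a mean estimate (Proposition \ref{mean}) with the fact that $\nu_n^z$ acquires nearly full dimension along stable manifolds (Proposition \ref{full}). This general scheme goes back to Bourgain and Gamburd \cite{BG}; see also \cite{BZ}. Both parts use an uncertainty principle, Lemma \ref{fup}. It is related to those in \cite{DJ}, \cite{BLT}, \cite{Kh}, and we prove it by combining Dolgopyat's method \cite{Do} with an Erd\H os--Kahane count (as in \cite{So}). The use of entropy in windows of scales comes from \cite{HS} and \cite{Ho}, and the idea that non-integrability turns entropy in one direction into regularity in another is that of \cite{EK}. The main difficulty is that, in the absence of conformality, the scales carrying unstable entropy need not be those where stable entropy is missing. We show that they must meet, with an interaction functional of the kind introduced by Glimm \cite{Gl} for conservation laws.

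\section{Main results.}\label{sec2}

Throughout, $f$ is a $\mathcal C^{1+\alpha}$ map of a Riemannian manifold $M$ of dimension $p$, and $\|g\|$ denotes the Lipschitz norm (supremum plus Lipschitz constant).

\begin{defn}\label{rep}
Let $V_1,V$ be relatively compact open sets with $\overline{V_1}\subset V$, such that $f:V_1\to V$ is a $d$-sheeted covering without critical points. Put $\Lambda=\{x: f^nx\in V_1 \text{ for all } n\ge0\}$. If $f$ is hyperbolic and topologically mixing on $\Lambda$, we call $\Lambda$ a \textbf{hyperbolic repellor} of degree $d$. Preimages always refer to this covering. We assume $d\ge2$ and $s:=\dim E^s\ge1$.
\end{defn}

The set $\Lambda$ contains its preimages and its local stable manifolds. Let $h$ be an inverse branch of a fixed large length, and let $z$ be close to $\Lambda$. Projecting $z$ to a nearby stable leaf, along an unstable direction corresponding to $h$, shows that $h$ at least halves the distance to $\Lambda$. Hence
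\begin{equation}\label{attr}
\operatorname{dist}(y,\Lambda)\le Ce^{-cn},\qquad y\in f^{-n}z,\ z\in V .
\end{equation}
The connected hyperbolic repellors of \cite{M1} have constant degree and contain their nearby preimages and local stable manifolds, so the same argument provides sets $V_1,V$ for them. They are mixing by the spectral decomposition. Thus Definition \ref{rep} includes them. After shrinking $V$, every map $\mathcal C^1$ close to $f$ has a repellor of the same degree near $\Lambda$ (cf.\ \cite[Proposition 3]{M1}).

Write $Lg(z)=d^{-1}\sum_{fy=z}g(y)$, so that $\nu_n^z(g)=L^ng(z)$. All inverse branches are defined on any small ball centred on $\Lambda$. We identify a prehistory $(x_{-n})_{n\ge0}$ of $x$ with the corresponding infinite branch $\omega=(\omega_n)$, where $x_{-n}=\omega_nx$. Let $\PP_x$ be the measure on prehistories that gives equal weights to all preimages.

Fix $\lambda>0$ such that $Df^n|_{E^s}$ and $(Df^n|_{E^u})^{-1}$ have norms at most $Ce^{-\lambda n}$. Fix an integer $K$ with $\|Df^{\pm1}\|\le e^{K\lambda}$ near $\Lambda$. At $x\in\Lambda$ we use exponential coordinates $(y,v)\in E^s_x\oplus E_x^\perp$, where $E_x^\perp$ is the orthogonal complement of $E^s_x$. The unstable space of $\omega$ has the form
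$$
E^u(\omega)=\{(y,v): y+B_\omega v=0\},\qquad B_\omega:E_x^\perp\to E_x^s .
$$
For a branch $h$ of length $n$, and $\omega$ consisting of $h$ followed by $\tilde\omega$, we can write
\begin{equation}\label{block}
Dh(y,v)=\big(A_h(y+B_hv),\,A'_hv\big),\qquad B_\omega=B_h+A_h^{-1}B_{\tilde\omega}A'_h .
\end{equation}
The singular values of $A_h^{-1}$ and $A'_h$ lie in $[e^{-K\lambda n},Ce^{-\lambda n}]$.

We need two standard facts of hyperbolic theory (\cite{Pr}, \cite{Ma}); once a branch is fixed, they are the usual statements for diffeomorphisms. Let $m^s$ be the volume on stable leaves. There is $\beta\in(0,\alpha]$ such that, within distance $O(\rho)$ of $x$:
\begin{itemize}
\item[(H1)] Stable leaves are graphs of slope $O(\rho^\beta)$. So $v$ is constant on each of them up to $O(\rho^{1+\beta})$.
\item[(H2)] For each $\omega$, the local unstable manifolds belonging to $\omega$ define holonomies $x'\mapsto x''$ between stable leaves. These preserve $y+B_\omega v$ up to $O(\rho^{1+\beta})$ and satisfy $d(\omega_nx',\omega_nx'')\le C\rho e^{-\lambda n}$. They are absolutely continuous, with Jacobian
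$\prod_{n\ge1}e^{\Phi^s(\omega_nx'')-\Phi^s(\omega_nx')}=1+O(\rho^\beta)$.
\end{itemize}

\begin{defn}\label{nd}
The map $f$ is \textbf{non-degenerate} on $\Lambda$ if, for every $x\in\Lambda$ and all nonzero $\xi\in E_x^s$, $v\in E_x^\perp$, the function $\omega\mapsto\langle\xi,B_\omega v\rangle$ is not constant on the prehistories of $x$.
\end{defn}

The differences $B_\omega-B_{\omega'}$ are intrinsic maps $T_xM/E^s_x\to E^s_x$, so this does not depend on the metric.

\begin{thm}\label{generic}
Non-degeneracy is a $\mathcal C^1$ open condition. For any $f$ as in Definition \ref{rep} there are diffeomorphisms $\phi$, arbitrarily $\mathcal C^\infty$ close to the identity, for which $f\circ\phi$ is non-degenerate. More generally, given a jointly $\mathcal C^{1+\alpha}$ family $(f_\vartheta)_{\vartheta\in[0,1]^q}$ along which the repellor continues, one can choose $\phi$ so that all the maps $f_\vartheta\circ\phi$ are non-degenerate.
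\end{thm}

\begin{proof}
Suppose that $f_k\to f$ in $\mathcal C^1$ and that $f_k$ is degenerate at $(x_k,\xi_k,v_k)\to(x,\xi,v)$, the vectors having length one. Every prehistory of $x$ is a coordinatewise limit of $f_k$-prehistories of $x_k$. By the cone criterion the stable and unstable spaces converge as well. So $f$ is degenerate at $(x,\xi,v)$, and openness follows.

For density, take a small compact neighbourhood $V'$ of $\Lambda$. For maps near $f$, the cone fields define $E^u(\omega)$ for all prehistories of points $z\in V'$. When the branch is continued, this space is H\"older in $z$, with an exponent which we again call $\beta$. This is uniform in $\mathcal C^{1+\alpha}$ bounded families.

Fix a large integer $k$. Each $z\in V'$ has a non-periodic preimage, since at most one preimage is periodic. The nodes of the preimage tree of that point are distinct, and different from $z$. Choose nodes $y_1,\dots,y_k$ on one level, with distinct images. For small $\vp$, the map $f$ is injective on the disjoint union of the balls $B(y_a,10\vp)$, and these balls stay away from the orbit segments $fy_b,\dots,z$. This persists for nearby points and maps, so by compactness one $\vp$ serves for all $z$.

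Cover $\overline{V_1}$ by finitely many coordinate balls of radius $\vp/2$. For each of them take a smooth family of diffeomorphisms, supported in the concentric $2\vp$-ball, whose inverses are $x\mapsto x+b+Zx$ on the $\vp$-ball. Here $b$ is a small vector, $Z$ is a small matrix, and $(b,Z)=0$ gives the identity. Let $\phi_t$ be the composition of all these, with $t$ in a small cube, and put $f_t=f\circ\phi_t$.

Fix $z\in V'$, an $s$-plane $F$ in the stable cone at $z$, unit vectors $\xi\in F$, $v\in F^\perp$, and $c\in\mathbb R$. Define $B_\omega$ using $F$ in place of $E^s$. We claim that
\begin{equation}\label{param}
\operatorname{Leb}\{t: |\langle\xi,B_\omega v\rangle-c|\le r\ \text{ for all $f_t$-prehistories $\omega$ of $z$}\}\le Cr^k .
\end{equation}
For each $y_a$ select a ball of the cover containing it, with parameters $(b_a,Z_a)$, and freeze all the other parameters. This fixes the continuations of the segments $fy_a,\dots,z$. The continuation of $y_a$ depends only on $b_a+Z_aw_a$, for some point $w_a$ determined by the frozen parameters. Use this quantity as a parameter in place of $b_a$, and freeze it too.

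Every point has a preimage outside $\bigcup_bB(y_b,10\vp)$. So we can continue backwards from each $y_a$ without entering this set again, and obtain prehistories $\omega^1,\dots,\omega^k$ of $z$ which do not depend on $Z_1,\dots,Z_k$. The space $E^u(\omega^a)$ is the image, under a fixed isomorphism, of $(I+Z_a)^{-1}E_a$, where $E_a$ is a fixed subspace. Hence $\langle\xi,B_{\omega^a}v\rangle$ depends only on $Z_a$, and it is a submersion with uniform bounds. Fubini's theorem gives (\ref{param}).

The relevant data $(z,F,\xi,v,c)$ range over a compact set which has $r$-nets of cardinality $O(r^{-p_0})$, with $p_0$ independent of $k$. If $f_t$ is degenerate, then $t$ lies in the set in (\ref{param}) for some point of the net, with $Cr^\beta$ in place of $r$. So the degenerate parameters have measure $O(r^{\beta k-p_0})$ for every $r$. Taking $k>p_0/\beta$, almost every $f_t$ is non-degenerate. For a family, replace $z$ by $(\vartheta,z)$ in the compactness argument, in the H\"older estimate and in the net.
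\end{proof}

From now on we write $\mu=\mu^-$. The next proposition is classical thermodynamic formalism, and holds without non-degeneracy.

\begin{pro}\label{gibbs}
a) There is $\theta_0<1$ such that, for Lipschitz $g$ and Lipschitz $\psi$ compactly supported in a local stable disc,
$$
\Big|\int\psi\,L^ng\,dm^s-\mu(g)\int\psi\,dm^s\Big|\le C\theta_0^n\|\psi\|\,\|g\| .
$$
b) We have $L^*\mu=\mu$. In foliation boxes of the stable lamination of a fixed size, the conditional measures of $\mu$ are uniformly comparable with $m^s$.
\end{pro}

\begin{proof}
The space of prehistories, with the backward shift $T$, is a mixing Smale space (\cite{Ru}). Its local unstable sets consist of prehistories of the points of a stable disc. They carry the measure $\hat m=\int\PP_x\,dm^s(x)$, which satisfies $d\hat m=e^\phi\,d(\hat m\circ T)$ with $\phi(\hat x)=\Phi^s(x_{-1})-\log d$.

Take a Markov partition. The relative boundaries of its unstable plaques are $\hat m$-null. Indeed their $T$-orbits avoid an open set, while by mixing and bounded distortion almost every orbit enters it. Choose a reference plaque in each rectangle; the measures $\hat m$ on these plaques define a measure $\nu$ on the one-sided subshift. By (H2), on any plaque we have $\hat m=e^b\nu$, where
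$$
b(\hat x)=\sum_{n\ge0}\big(\phi(T^n\hat x)-\phi(T^n\hat x')\big)
$$
and $\hat x'$ is the point of the reference plaque with the same future symbols. The function $b$ is H\"older, and $\tilde\phi=\phi-b+b\circ T$ depends only on the future symbols (\cite[Lemma 1.6]{Bo}). So $\nu$ is fixed by the dual of the transfer operator of $\tilde\phi$.

Now $\int\psi L^ng\,dm^s=\int\psi(x_0)g(x_{-n})\,d\hat m$ is a sum of integrals over boundedly many plaques. Part a) follows from the exponential convergence in the Ruelle--Perron--Frobenius theorem (\cite[Chapter 1]{Bo}), after approximating $g(x_{-n})$ by a function of the symbols with indices at least $n/2$.

By a), $\mu=\lim (L^*)^n(\psi m^s)$ for a probability density $\psi$, so $L^*\mu=\mu$. The approximating measures have densities $d^{-n}(\psi\circ f^n)|\det Df^n|_{E^s}|$ on stable leaves. On each plaque the determinant has bounded distortion and $\psi\circ f^n$ varies by $O(e^{-\lambda n})$. Passing to the limit gives b).
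\end{proof}

For the rest of this Section, \textbf{$f$ is non-degenerate}. This hypothesis enters only through the following lemma.

\begin{lem}\label{fup}
Given $\kappa>0$ and $b\ge1$, there are $\gamma,C>0$ with the following property. Let $x\in\Lambda$, $R\ge1$, and $\xi\in E^s_x$ with $R\le|\xi|\le R^b$. Let $\eta$ be a measure of mass at most $1$ on $\{v\in E_x^\perp:|v|\le p\}$, giving mass at most $R^{-\kappa}$ to each ball of radius $1/R$. Then the operator $\mathcal K:L^2(\eta)\to L^2(\PP_x)$ with kernel $e^{i\langle\xi,B_\omega v\rangle}$ has norm at most $CR^{-\gamma}$.
\end{lem}

\begin{proof}
Put $\ell_\omega(v)=\langle\xi,B_\omega v\rangle$. To a finite branch $w$ attach the norm $|v|_w=|(A_w^{-1})^*\xi|\,|A'_wv|$, so that $|v|_\emptyset=|\xi||v|$. Write $ww'$ for $w$ followed by $w'$, and $\omega\succ w$ if $\omega$ extends $w$. If $w'$ has length $k$, then (\ref{block}), non-degeneracy and compactness give a constant $C_0>1$ with
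\begin{equation}\label{norms}
\begin{gathered}
e^{-2K\lambda k}|v|_w\le|v|_{ww'}\le C_0e^{-2\lambda k}|v|_w,\\
C_0^{-1}|v|_w\le\max_{\omega,\omega'\succ w}|\ell_\omega(v)-\ell_{\omega'}(v)|\le C_0|v|_w .
\end{gathered}
\end{equation}
Define
$$
\varphi_w(v)=\EE\big(e^{i\ell_\omega(v)}\mid\omega\succ w\big),\qquad
\varphi^*_w(v)=\sup_{v'}\frac{|\varphi_w(v')|}{1+|v-v'|_w}\in(0,1].
$$
For $\omega\succ w$, the spectrum of $e^{-i\ell_\omega}\varphi_w$ lies in the ball of radius $C_0$ for the dual norm. So this function is reproduced by convolution with a fixed Schwartz function, in coordinates orthonormal for $|\cdot|_w$. Differentiating the convolution gives
\begin{equation}\label{bern}
|\varphi_w(v')-e^{i\ell_\omega(v'-v)}\varphi_w(v)|\le C|v'-v|_w\,\varphi_w^*(v)\quad\text{if }|v'-v|_w\le1 .
\end{equation}

Cut the branches into blocks $w'$ of a large length $N$, so that $|v|_{ww'}\le e^{-\lambda N}|v|_w\le\frac12|v|_w$. Let $\EE'$ be the average over the $d^N$ blocks following $w$. For all $v,v'$,
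\begin{equation}\label{chain}
\begin{aligned}
|\varphi_w(v')|^2&\le\EE'|\varphi_{ww'}(v')|^2\le\EE'\varphi^*_{ww'}(v')^2\\
&\le\big(1+\tfrac12|v-v'|_w\big)^2\,\EE'\varphi^*_{ww'}(v)^2 .
\end{aligned}
\end{equation}
Thus $\chi_w(v):=\varphi_w^*(v)^2/\EE'\varphi^*_{ww'}(v)^2\le1$. If $\omega|k$ denotes the first $k$ blocks of $\omega$, iteration yields
\begin{equation}\label{prod}
|\varphi_\emptyset(v)|^2\le\EE\prod_{k<n}\chi_{\omega|k}(v).
\end{equation}

Call $v$ \emph{resonant} at $w$ if $\chi_w(v)>1-c$. In that case take $v^*$ nearly attaining the supremum defining $\varphi_w^*(v)$. All the inequalities in (\ref{chain}) are then nearly equalities for $v'=v^*$. So, given $a>0$, we can choose $c=c(a,N)$ such that $|v-v^*|_w\le a$ and, for every block $w'$,
\begin{equation}\label{align}
|\varphi_{ww'}(v^*)-\varphi_w(v^*)|\le a|\varphi_w(v^*)|,\qquad \varphi^*_{ww'}(v^*)\le2|\varphi_w(v^*)| .
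\end{equation}

We claim that for some small $a$, independent of $N$, the following holds: \emph{if $v_1,v_2$ are resonant at $w$ and $|v_1-v_2|_{ww'}\le a$ for some block $w'$, then $|v_1-v_2|_w\le2$.}

Otherwise $v=v_1^*-v_2^*$ satisfies $|v|_w\ge1$ and $|v|_{ww'}\le2a$. Let $\bar w$ be the first branch between $w$ and $ww'$ with $C_0|v|_{\bar w}\le1$. By (\ref{norms}), $|v|_{\bar w}$ is bounded below, so the number of steps from $\bar w$ to the end of the block tends to infinity as $a\to0$. Therefore $|v|_{ww''}=o(1)$ as $a\to0$, for every block $w''$ such that $ww''$ extends $\bar w$. Applying (\ref{bern}) to $ww''$ and using (\ref{align}), we get
$$
e^{i\ell_\omega(v)}=\varphi_w(v_1^*)/\varphi_w(v_2^*)+o(1)\quad\text{for all }\omega\succ\bar w .
$$
But by (\ref{norms}), two of these numbers $\ell_\omega(v)$ differ by an amount which is bounded below and is at most $1$. This contradiction proves the claim.

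Hence the points of a unit $|\cdot|_{ww'}$-ball which are resonant at $w$ can be covered by $C_1$ unit $|\cdot|_w$-balls. The entire ball can be covered by $e^{C_1N}$ such balls. Here $C_1$ is independent of $N$. Take $n=\lceil\log(2p|\xi|)/(\lambda N)\rceil$, so that $\{|v|\le2p\}$ lies in the unit ball of $|\cdot|_{\omega|n}$.

Fix $\omega$, and consider the points $|v|\le2p$ which are resonant at $\omega|k$ for all but at most $\vp n$ indices $k<n$. Descending from $k=n$ to $k=0$, we cover them by $(2C_1)^ne^{C_1N\vp n}$ balls of radius $1/|\xi|$. This number is at most $CR^{\kappa/2}$ if $N$ is large and $\vp$ is small. At all other points, the product in (\ref{prod}) is at most $(1-c)^{\vp n}$. So for $|v|\le p$,
$$
\int|\varphi_\emptyset(v-v')|^2\,d\eta(v')\le CR^{-\kappa/2}+(1-c)^{\vp n}\le CR^{-4\gamma}
$$
with some $\gamma>0$. The kernel of $\mathcal K^*\mathcal K$ has modulus $|\varphi_\emptyset(v-v')|$, and Schur's test finishes the proof.
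\end{proof}

Our first use of Lemma \ref{fup} is to remove the time average, in the mean.

\begin{pro}\label{mean}
There is $\gamma_0\in(0,1)$ such that $\int|L^ng-\mu(g)|\,d\mu\le Ce^{-\gamma_0n}\|g\|$ for all Lipschitz $g$ and all $n$.
\end{pro}

\begin{proof}
Let $\|g\|\le1$, let $N$ be a large integer, and put $r_i=e^{-i\lambda N}$. A quantity is called \emph{negligible} if it is uniformly $O(e^{-\gamma N})$ for some $\gamma>0$. Let $\mathcal A_rF(x)$ be the average of $F$ on the local stable leaf of $x$, with weight $(1-d(x,\cdot)/r)_+\,dm^s$.

Let $\tau(x,r)$ be the $\mu$-measure of the union of the local stable manifolds, of a fixed small size, of the points of $\Lambda\cap B(x,r)$. By Proposition \ref{gibbs} b), this is comparable to the transverse measure of the plaques meeting $B(x,r)$, and
$$
\mu(B(x,r))\le\tau(x,r)\le Cr^{-s}\mu(B(x,2r)).
$$
Moreover, for $i\ge1$,
\begin{equation}\label{tau}
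\tau(x,r_{i+K})\le d^{-N}\tau(f^Nx,r_i),
\end{equation}
because $f^N$ maps the first union injectively into the second, and $\mu$ has Jacobian $d$.

Put $J=2K+2$, fix $i_0$ with $\beta(i_0-J)\ge2J+1$, and set
$$
\Gamma_i=\{x\in\Lambda:\tau(x,r_i)\le r_{pi_0+1}\},\qquad
\mathcal O(F)=\sup_{i\ge1}\int_{\Gamma_i}|F-\mathcal A_{r_i}F|\,d\mu .
$$
By (\ref{tau}), $\Gamma_{i_1}=\Lambda$ for some $i_1$ independent of $N$. We shall prove that, for all $F$ of the form $L^ng$,
\begin{equation}\label{step}
\mathcal O(L^NF)\le C\mathcal O(F)+\text{negligible}.
\end{equation}
This suffices. Indeed $\mathcal O(g)\le r_1$, so $\mathcal O(L^{kN}g)$ is negligible for each fixed $k$. By Proposition \ref{gibbs} a), $\mathcal A_{r_{i_1}}L^{kN}g-\mu(g)$ is negligible if $k$ is large. This proves the Proposition for $n=kN$, and the other $n$ follow since $L$ does not increase the norm of $L^1(\mu)$.

For $i\le i_0$, a covering argument gives $\mu(\Gamma_i)\le Cr_i^{-p}r_{pi_0+1}\le Cr_1$. So let $i>i_0$. For $l\ge i$, the function $L^N\mathcal A_{r_{l-K-1}}F$ varies by $O(r_1)$ on stable discs of radius $r_l$. Together with Proposition \ref{gibbs} b), this gives, for any Borel set $\Gamma$ with $r_l$-neighbourhood $\Gamma^*$,
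\begin{equation}\label{prop}
\int_\Gamma|L^NF-\mathcal A_{r_l}L^NF|\,d\mu\le Cr_1+C\int_{f^{-N}\Gamma^*}|F-\mathcal A_{r_{l-K-1}}F|\,d\mu .
\end{equation}
Split $\Gamma_i$ into the part $\Gamma'$ on which $\tau(x,r_{i-J})\le d^N\tau(x,r_i)$ and its complement $\Gamma''$. Apply (\ref{prop}) to $\Gamma'$ with $l=i$, and to $\Gamma''$ with $l=i+J$. In both cases (\ref{tau}) shows that $\Lambda\cap f^{-N}\Gamma^*\subset\Gamma_{l-K-1}$. Thus (\ref{step}) will follow once we know that, for all $n$,
\begin{equation}\label{band}
\int_{\Gamma''}|(\mathcal A_{r_{i+J}}-\mathcal A_{r_i})L^ng|\,d\mu\quad\text{is negligible}.
\end{equation}

Put $\rho=r_{i-J}$, take $x\in\Lambda$, and rescale the coordinates so that $B(x,\rho)$ becomes the unit ball. Let $G_\omega(y)$ be the restriction of $g\circ\omega_n$ to the stable leaf of $x$, cut off outside a large fixed ball. Since $\rho^{1+\beta}/r_{i+J}\le r_1$, facts (H1) and (H2) show that on $\Lambda\cap B(x,\rho)$ the function inside the modulus in (\ref{band}) differs by $O(r_1)$ from
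$$
\Xi(y,v)=\EE\,(\psi*G_\omega)(y+B_\omega v).
$$
Here $\psi$ is the difference of the two Euclidean averaging kernels, so
$$
|\hat\psi(\xi)|\le C\min\big(1,\ e^{-J\lambda N}|\xi|,\ e^{2J\lambda N}/|\xi|\big).
$$
Label each plaque by its value of $v$ at $y=0$. Replacing $v$ by this label changes $\Xi$ by $O(r_1)$. Let $\eta$ be the transverse measure of the plaques meeting $\Gamma''\cap B(x,\rho)$, divided by a large constant times $\tau(x,2\rho)$. It has mass at most $1$. By the definition of $\Gamma''$ and (H1), it gives mass at most $d^{-N}$ to balls of radius $\frac14e^{-J\lambda N}$.

So Lemma \ref{fup} applies with $R=e^{(J\lambda-\vp)N}$, for a small fixed $\vp>0$. The Fourier transform of $\Xi$ in $y$ is $\hat\psi(\xi)\,\EE\big(\hat G_\omega(\xi)e^{i\langle\xi,B_\omega v\rangle}\big)$. For $R\le|\xi|\le R^3$ we use the bound for $\mathcal K^*$. For other $\xi$, the factor $\hat\psi(\xi)$ is negligible. By Plancherel's theorem, $\iint|\Xi|^2dy\,d\eta$ is negligible. Hence the part of (\ref{band}) over $B(x,\rho)$ is at most a negligible multiple of $\rho^s\tau(x,2\rho)\le C\mu(B(x,4\rho))$. Summing over a cover with bounded overlap proves (\ref{band}).
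\end{proof}

To pass from the mean to every point, we study the \textbf{entropy of preimage sets at small scales}. Consider points $z=z_n\in\Lambda$, with $n\to\infty$ along a sequence, and write $\PP=\PP_z$. Sets of prehistories $E=E_n$ form a \emph{large event} if $\PP(E)=e^{-o(n)}$. Put $\QQ=\PP(\cdot\mid E)$.

Times, scales and entropies are now measured in units of $n$. Thus $X_t=x_{-\lfloor tn\rfloor}$, scale $j$ means distance $e^{-jn}$, and $H$ denotes the limit of $\frac1n$ times the Shannon entropy with respect to $\QQ$. Only finitely many random variables will occur, each with $e^{O(n)}$ values, so the limits exist along a subsequence. We say that one variable \emph{determines} another if it does so up to boundedly many choices. Let $Q_t(j)$ be the dyadic cube of scale $j$ containing $X_t$, for a fixed embedding of $M$ in a Euclidean space. For a vector $y$, let $[y]_j$ be the dyadic cube of scale $j$ containing it.

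Under $\PP$, the branch $h$ taken during any given number of steps after time $t$ is uniformly distributed, conditionally on $X_t$. The relative entropy of $\QQ$ with respect to $\PP$ is $-\log\PP(E)=o(n)$. The chain rule therefore gives:
\begin{itemize}
\item[$(*)$] The branch $h$ has maximal entropy given $X_t$. Once a small cube containing $X_t$ is known, further conditioning on $h$ does not change $H$ for functions of $X_t$.
\end{itemize}

Fix $j_0>0$, a \emph{window} $W>0$ small in terms of $j_0$, and the time step $N=W/\lambda$. For $j\ge j_0/2$, choose a base point $x\in\Lambda$ in the \emph{base cube} $Q_t(j-KW)$, and write $X_t=(y,v)$ in the coordinates at $x$. Let $h$ be the branch with $X_{t+N}=h(X_t)$, and put $\sigma=y+B_hv$. Linearizing $h$, or moving the base point within a cube of scale $j-O(W)$, produces errors of size $e^{-((1+\beta)j-O(W))n}$ (after translating the coordinates). These are invisible at the scales $j+O(W)$ that we use. So $X_{t+N}$ has coordinates $(A_h\sigma,A'_hv)$, and the following numbers do not depend on the base point:
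\begin{align*}
u(t,j)&=H\big([v]_{j+W}\mid Q_t(j)\big),\\
\delta(t,j)&=sW-H\big([y]_{j+W}\mid Q_t(j),[v]_{j+W}\big),\\
I(t,j)&=H\big([\sigma]_{j+W}\mid Q_t(j),h\big)-sW+\delta(t,j).
\end{align*}
We call $u$ the \textbf{transverse entropy} and $\delta$ the \textbf{stable deficit}. Clearly $0\le u\le pW$ and $0\le\delta\le sW$. By $(*)$, $I$ is the mutual information of $[\sigma]_{j+W}$ and $[v]_{j+W}$ given $Q_t(j)$ and $h$, so $I\ge0$. Also
\begin{equation}\label{incr}
H(Q_t(j+W))-H(Q_t(j))=sW+u(t,j)-\delta(t,j).
\end{equation}
The next lemma says that deficit moves to coarser scales and transverse entropy to finer ones, both with bounded speed.

\begin{lem}\label{transport}
For each $t$ there are numbers $\psi(j),\varrho(j)$, $j\ge j_0$, with
$$
0\le\psi(j)\le\sum_{k=0}^{K-1}\delta(t,j+kW),\qquad 0\le\varrho(j)\le\sum_{k=1}^Ku(t,j-kW),
$$
such that
\begin{align}
\delta(t+N,j)&\le\delta(t,j)-I(t,j)+\psi(j+W)-\psi(j),\label{td}\\
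u(t+N,j)&\le u(t,j)+\varrho(j)-\varrho(j+W),\label{tu}\\
H(Q_{t+N}(j))&\ge H(Q_t(j))+N\log d-\varrho(j).\label{th}
\end{align}
\end{lem}

\begin{proof}
Put
$$
\phi(j)=H(Q_{t+N}(j)\mid Q_t(j))-N\log d,\qquad\varrho(j)=H(Q_t(j)\mid Q_{t+N}(j)).
$$
Then
\begin{equation}\label{bal}
H(Q_{t+N}(j))-H(Q_t(j))=N\log d+\phi(j)-\varrho(j).
\end{equation}
The cube $Q_{t+N}(j)$ determines the base cube and $h$. In what follows we condition on these two variables, as $(*)$ allows. Let $S_k,U_k,S'_k,U'_k$ be the cubes of scale $j+kW$ containing $\sigma,v,A_h\sigma,A'_hv$ respectively. By the bounds on singular values, $S_{k+K}$ determines $S'_k$, which determines $S_{k+1}$. Likewise $U_k$ determines $U'_{k+1}$, and $U'_k$ determines $U_{k-K}$. In particular
$$
\phi(j+kW)=H(S'_k\mid S_k,U_k)\ge0,\qquad k=0,1,
$$
which proves (\ref{th}). Next,
$$
\varrho(j)=H(U_0\mid S'_0,U'_0)\le H(U_0\mid S_0,U_{-K})\le\sum_{k=1}^Ku(t,j-kW).
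$$

Let $\chi=\lim\frac1n\EE_\QQ\log|\det A_h|$. We may evaluate the determinant at $X_t$, so $\chi$ does not depend on $j$. Put $\psi(j)=\chi-\phi(j)$. Counting cubes by volume gives $\psi(j)\ge0$ and $H(S_K\mid S'_0)\le sKW-\chi$. The upper bound for $\psi$ then follows from
$$
sKW-\sum_{k=0}^{K-1}\delta(t,j+kW)\le H(S_K\mid S_0,U_0)\le\phi(j)+sKW-\chi .
$$

Now expand $H(S'_1\mid S_0,U_0)$ in two ways:
$$
H(S_1\mid S_0,U_0)+H(S'_1\mid S_1,U_0)=\phi(j)+H(S'_1\mid S'_0,U_0).
$$
The first term is $sW-\delta(t,j)+I(t,j)$. The second is at least $\phi(j+W)$. The last is at most $H(S'_1\mid S'_0,U'_1)=sW-\delta(t+N,j)$. This proves (\ref{td}). Finally, subtract (\ref{bal}) at $j$ from (\ref{bal}) at $j+W$, and use (\ref{incr}), (\ref{td}) and $I\ge0$ to get (\ref{tu}).
\end{proof}

Put $q=2K+1$, and let $I^*$ denote the quantity $I$ formed with the window $qW$. Consider the finitely many variables
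$$
Z=\big(Q_t(j-KqW),\ [y]_{j+aW},\ [v]_{j+bW}\big),
$$
where $t\in N\mathbb Z\cap[0,1]$, $j\in W\mathbb Z\cap[j_0,1]$ and $a,b\in\{0,1,q\}$. We call a large event $E$ \emph{regular} if, for each such $Z$, the $\PP$-probabilities of the values that $Z$ takes on $E$ agree within a factor $2$. Every large event contains a regular one: discard the values of probability below $e^{-Cn}$, with $C$ large, and apply the pigeonhole principle, at a cost $n^{O(1)}$. For a regular event these probabilities equal $e^{-nH(Z)+o(n)}$, because the relative entropy of $\QQ$ with respect to $\PP$ is $o(n)$.

\begin{lem}\label{gain}
For every $\vp>0$ there is $\vp'>0$, independent of $W$, with the following property. Let $E$ be regular and $t,j$ as above. If $u(t,j)\ge\vp W$, and $\delta(t,j+kW)\ge\vp W$ for some $1\le k\le2K$, then $I^*(t,j)\ge\vp'W$.
\end{lem}

\begin{proof}
In this proof $h$ and $\sigma$ refer to the window $qW$. Let $\mathcal C$ be the variable $Z$ with $a=b=0$; it is equivalent to $Q_t(j)$. For $a=1,q$ put
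$$
\Delta_a=saW-H\big([y]_{j+aW}\mid\mathcal C,[v]_{j+qW}\big).
$$
Conditioning on finer values of $v$ can only increase a deficit, so the chain rule gives $\Delta_q-\Delta_1\ge\vp W$.

Fix a value of $\mathcal C$ taken on $E$, rescale this cube to unit size, and put $R=e^{Wn}$. Let $\nu$ be the $\PP$-law of $(y,v)$ given $\mathcal C$. Consider the slabs $c=\{[v]_{j+qW}=\text{const}\}$ which meet $X_t(E)$, and choose a value $v_c$ of $v$ in each. Put $\eta=\sum_c\nu(c)\delta_{v_c}$, and let $\nu_c$ be the $y$-marginal of $\nu|_{c\cap X_t(E)}/\nu(c)$.

By regularity, $\eta$ gives mass at most $R^{-\vp/2}$ to balls of radius $1/R$, for large $n$. Also $\nu_c$ gives mass at most $R^{-sa}e^{n\Delta_a+o(n)}$ to cubes of side $R^{-a}$. Recall that, for a positive measure $\zeta$ on $\mathbb R^s$, the integral $\int_{|\xi|\le r}|\hat\zeta|^2$ is comparable to $r^s\sum\zeta(Q)^2$, the sum being over a grid of cubes of side $1/r$. Therefore
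$$
\int_{|\xi|\le R^a}|\hat\nu_c|^2\,d\xi\le e^{n\Delta_a+o(n)},\qquad a=1,q .
$$

Let $\zeta_h$ be the image of $\nu|_{X_t(E)}$ under $\sigma$. For $\omega\succ h$ we have $B_\omega-B_h=O(R^{-2q})$, by (\ref{block}). So, up to displacements of size $O(R^{-q})$, $\zeta_h$ is the measure with Fourier transform
$$
\sum_c\nu(c)\,\hat\nu_c(\xi)\,e^{-i\langle\xi,B_\omega v_c\rangle}.
$$
We estimate this by the Cauchy--Schwarz inequality for $|\xi|\le R$, and by Lemma \ref{fup} for $R\le|\xi|\le R^q$. Summing over cubes $Q$ of side $R^{-q}$, and averaging uniformly over $h$, we obtain
\begin{equation}\label{l2}
R^{sq}\,\EE\sum_Q\zeta_h(Q)^2\le e^{o(n)}\big(e^{n\Delta_1}+R^{-2\gamma}e^{n\Delta_q}\big)\le e^{n(\Delta_q-\vp'W)+o(n)},
\end{equation}
where $\vp'=\min(\vp,2\gamma)$.

Put $S=[\sigma]_{j+qW}$. The joint probabilities satisfy $\QQ(S,\mathcal C,h)\le\PP(E)^{-1}\zeta_h(S)\PP(\mathcal C,h)$. By the positivity of relative entropy and Jensen's inequality, the unnormalized entropy of $S$ given $\mathcal C,h$ is therefore at least
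$$
-\EE_\QQ\log\zeta_h(S)+\log\PP(E)\ \ge\ -\log\EE_\PP\sum_Q\zeta_h(Q)^2+2\log\PP(E).
$$
By (\ref{l2}), $H(S\mid\mathcal C,h)\ge sqW-\Delta_q+\vp'W$, as required.
\end{proof}

\begin{pro}\label{full}
There is $j_1>0$, depending only on $f$, with the following property. Given $0<j_0<j_1$ and $c>0$, if $W$ is small enough, then for every regular large event
$$
\sum_{j\in W\mathbb Z\cap[j_0,j_1]}\delta(t,j)\le c\qquad\text{for all }t\in N\mathbb Z\cap[\tfrac12,1].
$$
\end{pro}

\begin{proof}
All sums run over times in $N\mathbb Z\cap[0,1]$ and scales in $W\mathbb Z\cap[j_0,1]$. In this proof $o(1)$ refers to $W\to0$, and is uniform in the event. Put
$$
D_t(j)=\sum_{j'\le j}\delta(t,j'),\quad U_t(j)=\sum_{j'\ge j}u(t,j'),\quad \Psi_t=\sum_{j\le j'}\delta(t,j)\,u(t,j').
$$

\emph{Step 1: deficit and transverse entropy seldom meet.} Apply (\ref{td}) with the window $qW$, and sum over $t$ and $j$ in each pair of residue classes modulo $qN$ and $qW$. The sums telescope. The initial deficit is $O(1)$, and each of the $O(1/W)$ times contributes a boundary term $O(W)$. Hence $\sum_{t,j}I^*(t,j)=O(1)$. So the hypothesis of Lemma \ref{gain} holds for only $O(1/(\vp'W))$ of the $O(W^{-2})$ pairs $(t,j)$, and
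$$
\Sigma:=\sum_{t,j}\sum_{k=1}^{2K}u(t,j)\,\delta(t,j+kW)=O(\vp)+O(W/\vp').
$$
Since $\vp$ is arbitrary, $\Sigma=o(1)$.

\emph{Step 2: they cannot cross.} Summing (\ref{td}) and (\ref{tu}) over scales gives
\begin{equation}\label{speed}
D_{t+N}(j)\le D_t(j+KW),\qquad U_{t+N}(j)\le U_t(j-KW),
\end{equation}
with an additional error $O(W)$ when $j+KW>1$, respectively $j-KW<j_0$. These errors concern $O(1)$ scales. Using the two inequalities in turn,
\begin{align*}
\Psi_{t+N}&\le\sum_{j\le j'+KW}\delta(t,j)\,u(t+N,j')+O(W^2)\\
&\le\sum_{j\le j'+2KW}\delta(t,j)\,u(t,j')+O(W^2).
\end{align*}
Since $X_0=z$ is not random, $\Psi_0=0$. Adding up the increments, we get for all $t$ and $j$
\begin{equation}\label{glimm}
D_t(j)\,U_t(j)\le\Psi_t\le\Sigma+O(W)=o(1).
\end{equation}

\emph{Step 3: the entropy produced by branching removes the deficit.} Put $t_*=14pj_1$ and $j_*=2j_1+K\lambda t_*$. Choose $j_1$ so small that $t_*<1/4$ and $s(j_*+2j_1)+2pj_1<1/4$. Let $\Theta_t$ be the average of $H(Q_t(j))-sj$ over the scales $j\in W\mathbb Z\cap[j_*+j_1,j_*+2j_1]$. By (\ref{incr}) and the bounds $0\le H(Q_t(j))\le pj$, for small $W$ we have
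\begin{equation}\label{theta}
-D_t(j_*)-3pj_1\le\Theta_t\le pj_1+U_t(j_1).
\end{equation}
Averaging (\ref{th}) gives $\Theta_{t+N}\ge\Theta_t+N\log d-O(W/j_1)\,U_t(j_*)$. As $\log d>1/2$, inequality (\ref{glimm}) shows that for small $W$,
\begin{equation}\label{grow}
D_t(j_*)\ge c\quad\Longrightarrow\quad\Theta_t\le\Theta_{t+N}-N/2 .
\end{equation}

We may assume $c\le j_1$. Suppose that $D_{t_1}(j_1)>c$ for some $t_1\ge1/2$. Then $\Theta_{t_1}\le pj_1+o(1)$, by (\ref{glimm}) and (\ref{theta}). By (\ref{speed}), $D_t(j_*)\ge c$ for $t_1-t_*\le t\le t_1$. So (\ref{grow}) gives $\Theta_t\le-5pj_1$ at the first time $t$ in this interval.

Whenever $\Theta_t\le-5pj_1$, we have $D_t(j_*)\ge2pj_1$ by (\ref{theta}). Then $D_{t-N}(j_*)\ge2pj_1-O(W)\ge c$ by (\ref{speed}), and (\ref{grow}) applies one step earlier. By induction it applies all the way back to time $0$. Thus $\Theta_0\le pj_1+o(1)-1/4$. But $\Theta_0\ge-s(j_*+2j_1)$, contrary to the choice of $j_1$.
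\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\Lambda$ be a hyperbolic repellor of degree $d\ge2$ for a $\mathcal C^{1+\alpha}$ map $f$, and suppose that $f$ is non-degenerate on $\Lambda$. For every $a\in(0,1]$ there are $C>0$ and $\theta\in(0,1)$ such that
$$
\Big|\frac1{d^n}\sum_{y\in f^{-n}z}g(y)-\int g\,d\mu^-\Big|\le C\theta^n\|g\|_{\mathcal C^a}
$$
for every $z\in V$, every $n\ge1$ and every $a$-H\"older function $g$ on $V$.
\end{thm}

\begin{proof}
First consider Lipschitz functions and points of $\Lambda$. If the estimate fails, then along a sequence $n\to\infty$ there are $z=z_n\in\Lambda$ and $g=g_n$ with $\|g\|\le1$, $\mu(g)=0$ and $|L^ng(z)|=e^{-o(n)}$.

Fix $C_1$ such that $\lambda C_1\ge K\lambda+1$ and $\theta_0^{C_1}e^{K\lambda}\le e^{-1}$. Then fix $\kappa>0$ so small that
$$
(1+2C_1)\kappa<1/2,\qquad(2K\lambda C_1+K\lambda+1)\kappa<j_1/2 .
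$$
Put $m=\lfloor\kappa n\rfloor$ and $G=|L^mg|+e^{-m}$. On $\Lambda$ we have $\|G\|\le Ce^{K\lambda m}$, so $G$ changes by at most a bounded factor over distances $O(e^{-(K\lambda+1)m})$. By Proposition \ref{mean}, $\mu(G)\le Ce^{-\gamma_0m}$. Since $L^ng(z)=\EE\,L^mg(x_{-(n-m)})$, there is a large event $E$ on which $G(x_{-(n-m)})\ge e^{-o(n)}$.

Apply Proposition \ref{full} with $c=\gamma_0\kappa/4$ and $j_0=c/s$, taking $W$ small and shrinking $E$ to a regular event. Choose $t\in N\mathbb Z$ so that $l=n-m-\lfloor tn\rfloor$ lies between $C_1m$ and $2C_1m$. Now let $h$ denote the branch of length $l$ from $X_t$ to $x_{-(n-m)}$. By (H2) and the choice of $C_1$, the holonomies of any $\omega\succ h$ change $G\circ h$ by at most a bounded factor.

Let $a_j$ be the $m^s$-average of $G\circ h$ over the stable disc of radius $C_2e^{-jn}$ about $X_t$, where $C_2$ is a large constant. We claim that for $j\in W\mathbb Z\cap[j_0,j_1]$,
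\begin{equation}\label{climb}
\EE_\QQ\log a_{j+W}\le\EE_\QQ\log a_j+n\delta(t,j)+o(n).
\end{equation}
Condition on $Q_t(j)$ and $h$. Choose a base point $x\in\Lambda\cap Q_t(j)$ and an extension $\omega\succ h$, and put $S=[y+B_\omega v]_{j+W}$. Conditioning further on $[v]_{j+W}$ and using $(*)$, we see that
$$
H(S\mid Q_t(j),h)\ge sW-\delta(t,j).
$$
For a possible value $S$, let $b(S)$ be the integral of $G\circ h$ over the part of the stable leaf of $x$ whose $y$-coordinate is within $3C_2e^{-(j+W)n}$ of the cube $S$. These parts have bounded overlap. Applying (H2) between the leaves of $x$ and $X_t$, we get for large $n$
$$
e^{-s(j+W)n}a_{j+W}\le Cb(S),\qquad\sum_{S'}b(S')\le Ce^{-sjn}a_j .
$$
For any probability vector $(\pi_S)$ we have $\sum\pi_S\log(b(S)/\pi_S)\le\log\sum b(S)$. Taking for $\pi$ the conditional law of $S$ proves (\ref{climb}).

Now sum (\ref{climb}) over $j$. The last scale exceeds $j_1$. There $a_j$ is comparable to $G(x_{-(n-m)})\ge e^{-o(n)}$, by the choice of $\kappa$. The first scale is at most $2j_0$. There $\EE_\PP(a_j\mid X_t)$ is the average of $L^lG$ over a stable disc. We bound the indicator of this disc by a Lipschitz cutoff of fixed size. Proposition \ref{gibbs} a) then gives
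$$
\EE_\PP a_j\le Ce^{2sj_0n}\big(\mu(G)+\theta_0^l\|G\|\big)\le Ce^{2cn-\gamma_0m}.
$$
Since $\EE_\QQ\log a_j\le\log\EE_\PP a_j+o(n)$, we arrive at $0\le2c-\gamma_0\kappa+c=-c$. This contradiction proves the estimate on $\Lambda$.

For $z\in V$, write $L^ng(z)=L^{n-k}(L^kg)(z)$ with $k=\lfloor\vp n\rfloor$. Near $\Lambda$, the function $L^kg$ has Lipschitz constant at most $Ce^{K\lambda k}\|g\|$. By (\ref{attr}), the points of $f^{-(n-k)}z$ are exponentially close to $\Lambda$. So for small $\vp$ the estimate on $\Lambda$ implies the one on $V$, with a larger $\theta$. Finally, a H\"older function is handled by smoothing it at scale $e^{-\vp n}$, with $\vp$ small.
\end{proof}

Theorems \ref{generic} and \ref{main}, with uniform approximation of continuous functions, give:

\begin{cor}\label{cor}
Let $1<r\le\infty$. In any $\mathcal C^1$ small neighbourhood of a $\mathcal C^r$ map with a hyperbolic repellor as above, there is a $\mathcal C^1$ open and $\mathcal C^r$ dense set of $\mathcal C^r$ maps for which $\nu_n^z\to\mu^-$ weakly, uniformly in $z\in V$. For these maps the averages $\mu_n^z$ of \cite{M1} also converge for every $z\in V$, with a uniform error $O(1/n)$ on each H\"older function.
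\end{cor}

\section{Applications. Examples.}\label{sec3}

The \textbf{folding entropy} of an invariant probability $\nu$ on $\Lambda$ is the mean entropy of its conditional measures on the fibres $f^{-1}x$. It is at most $\log d$. Equality holds exactly when these conditional measures are uniform, that is, when $L^*\nu=\nu$. In the next theorem no regularity of $\nu$ along stable manifolds is assumed.

\begin{thm}\label{appl}
Let $f$ be non-degenerate on the hyperbolic repellor $\Lambda$.

a) The measure $\mu^-$ is the only invariant probability on $\Lambda$ with folding entropy $\log d$.

b) For $a$-H\"older $g$ and any $\psi\in L^1(\mu^-)$,
$$
\Big|\int g\cdot\psi\circ f^n\,d\mu^--\mu^-(g)\mu^-(\psi)\Big|\le C\theta^n\|g\|_{\mathcal C^a}\|\psi\|_{L^1(\mu^-)} .
$$
In particular $(f,\mu^-)$ is exact.

c) There are $C,c>0$ such that $f^{-n}z$ is $Ce^{-cn}$-dense in $\Lambda$, for all $z\in\Lambda$ and $n\ge1$.
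\end{thm}

\begin{proof}
If $L^*\nu=\nu$, then $\nu(g)=\nu(L^ng)\to\mu^-(g)$ by Theorem \ref{main}. This proves a).

The integral in b) equals $\int\psi\,L^ng\,d\mu^-$, which gives the estimate. If $A=f^{-n}A_n$ for every $n$, then taking $\psi=1_{A_n}$ gives $\int_Ag\,d\mu^-=\mu^-(A)\mu^-(g)$ for all H\"older $g$. Hence $\mu^-(A)$ is $0$ or $1$.

For c), a ball of radius $r$ centred on $\Lambda$ contains the projection of a Markov cylinder of length $O(\log(1/r))$. So it has $\mu^-$-measure at least $r^A$, for a constant $A$ and small $r$. Apply Theorem \ref{main} to a Lipschitz bump function on the doubled ball.
\end{proof}

\textbf{Examples:}

\textbf{1. Products: a hypothesis is needed.} Let $f(x,y)=(2x,Ay)$ on $\mathbb T\times\mathbb T^2$, where $A$ is a hyperbolic automorphism. Then $\mu^-$ is the Haar measure. The measure $\nu_n^{(x,y)}$ is carried by the circle $\mathbb T\times\{A^{-n}y\}$, so it does not converge to $\mu^-$ for any starting point. If $y$ is periodic, even the time averages fail to converge to $\mu^-$. By Theorems \ref{generic} and \ref{main}, arbitrarily small smooth perturbations of this map equidistribute the preimages of all points.

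\textbf{2. Toral endomorphisms.} Linear maps are always degenerate. However, for an irreducible non-invertible one, the preimage sets are cosets of exponentially dense finite subgroups (\cite{AGGS}), so they equidistribute exponentially fast. Thus non-degeneracy is sufficient but not necessary. The exponential form of the rate cannot be improved for any repellor. Indeed $\mu^-(B(x,r))\le Cr^s$, so the $1$-Lipschitz function $\operatorname{dist}(\cdot,f^{-n}z)$ has $\mu^-$-integral at least $cd^{-n/s}$, while its $\nu_n^z$-integral is zero.

\textbf{3. An explicit non-degenerate map.} On $\mathbb T^2$ let
$$
f_\vp(x,y)=A(x,\,y+\vp\sin2\pi x),\qquad A=\begin{pmatrix}4&1\\1&1\end{pmatrix}.
$$
Here $d=3$, and the ratio of the eigenvalues is $\kappa=(5-\sqrt{13})/(5+\sqrt{13})<1/5$. In the eigenbasis of $A$, the slope of $E^u(\omega)$ is
$$
c\,\vp\sum_{k\ge1}\kappa^k\cos2\pi x_{-k}+O(\vp^2),
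$$
where $c\ne0$ and $x_{-k}$ are the first coordinates of the prehistory. The three possible values of $x_{-1}$ are equally spaced, so two of their cosines differ by at least $3/2$. This exceeds $2\kappa/(1-\kappa)$, which bounds the relative contribution of the later terms. Hence $f_\vp$ is non-degenerate for small $\vp\ne0$.

\textbf{4. Non-Anosov repellors.} Consider the product of $w\mapsto w^2$ on the Riemann sphere with a hyperbolic, non-expanding endomorphism of $\mathbb T^k$. It has the repellor $S^1\times\mathbb T^k$; for $k=2$, such products and their perturbations appear in \cite{M1}. Theorems \ref{main} and \ref{appl} hold for a $\mathcal C^1$ open and $\mathcal C^\infty$ dense set of smooth perturbations, whatever the dimension and the eigenvalues of the toral factor.

\end{document}
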